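\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notat*}{Notation}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Op}{\mathcal O}
\newcommand{\U}{\mathsf U}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\USh}{\mathsf{USh}}
\newcommand{\Loc}{\mathsf{Loc}}
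\newcommand{\Topoi}{\mathsf{Topoi}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\bUlt}{\mathsf{bUlt}}
\newcommand{\pt}{\mathsf{bpt}}
\newcommand{\ev}{\operatorname{\mathsf{ev}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\colim}{colim}

\title{Conceptual completeness for arbitrary topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Grothendieck topos, with or without points, can be
reconstructed from its Boolean-valued points and their homomorphisms into
Boolean ultraproducts. This is a strong conceptual completeness theorem for
all of geometric logic, and it stands to Barr's completeness theorem as
Makkai's theorem stands to Deligne's. The proof works in every dimension:
what is reconstructed from an arbitrary $\infty$-topos is exactly its
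Postnikov completion, and ordinary points and ultraproducts suffice whenever
there are enough points. No coherence assumption is made. It follows that,
for every bounded fragment of geometric logic, conceptual completeness in the
sense of Di Liberti and Ye is equivalent to a reconstruction of syntax from
Boolean-valued semantics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Geometric logic has two classical completeness theorems. By Deligne's, a
coherent theory has enough models in sets. By Barr's \cite{Barr74}, every
geometric theory has enough \emph{Boolean-valued} models, that is, models in
sheaves on complete Boolean algebras. The passage to Boolean values cannot be
avoided: the theory of a surjection from $\mathbb N$ onto $\mathbb R$ is
consistent and has no model in sets.

Makkai's strong conceptual completeness \cite{Makkai} turns the first theorem
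into a reconstruction. A small pretopos is the category of those functors on
its models which respect ultraproducts, and Lurie \cite{Ultra} recovered
coherent topoi in the same manner. Models of a geometric theory need not be
closed under ultraproducts, but one can still speak of a homomorphism from a
model \emph{into} an ultraproduct of models. Saadia \cite{Saadia}, Hamad
\cite{Hamad}, and van Gool, Marqu\`es and Tarantino \cite{GMT} independently
showed that these \emph{ultra-arrows}, which form a \emph{virtual
ultracategory}, determine every topos with enough points.

Two restrictions remain. The first is the supply of points. It is also
present in the results for infinitary logic, which assume countability
\cite{Chen} or a large cardinal; in the latter setting Boolean-valued models
were used by Kanalas \cite{Kanalas}. The second is the dimension. The
reconstructions of $\infty$-topoi from their points that we know of, such as
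exodromy \cite{BGH} and the recent work of Mair and Ye \cite{MY}, assume
coherence.

\subsection*{In this paper}
Di Liberti, Tarantino and Ye \cite{DTY} divide conceptual completeness for a
fragment of geometric logic into a syntactic half, which locates the formulas
of the fragment in the classifying topos, and a semantic half, which recovers
that topos from models. Their comparison with reconstruction in the style of
Makkai \cite[Thm.~5.4.2]{DTY} is conditional, because the semantic half is
known only in the presence of enough points.

We prove the semantic half with no hypothesis, and in all dimensions. An
ultrafilter is a homomorphism of Boolean algebras $2^I\to 2$. We allow any
homomorphism between complete Boolean algebras in its place. Each of these
has an ultraproduct functor, so that ultra-arrows make sense between
Boolean-valued points. Write $\pt(\E)$ for the resulting structure and $\bUlt$
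for the $2$-category of such structures.

\begin{thm*}[\ref{thm:one}]
For all Grothendieck topoi $\E$ and $\F$ we have
\[\Topoi(\E,\F)\simeq\bUlt(\pt(\E),\pt(\F)).\]
In particular $\E\simeq\bUlt(\pt(\E),\pt(\Set[\mathbb O]))$, where
$\Set[\mathbb O]$ is the object classifier.
\end{thm*}

In higher dimensions the axioms for ultra-arrows give way to an infinite list
of coherences. We handle them as one does for $\infty$-categories, through a
nerve. A chain of Boolean homomorphisms determines a locale, which we call an
\emph{ultrasimplex}. An \emph{ultrasheaf} on an $\infty$-topos $\X$ is a
compatible choice of a sheaf on each ultrasimplex mapping to $\X$.

\begin{thm*}[\ref{thm:main}]
For every $\infty$-topos $\X$, the $\infty$-category of ultrasheaves on $\X$
is the Postnikov completion $\lim_n\X_{\le n}$. If $\X$ has enough points,
the same is true when only ordinary points and ultrafilters are used.
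\end{thm*}

Thus ultraproducts determine all truncated sheaves, hence the cohomology of
every abelian sheaf. The theorem also identifies the exact limit of the
method: the literal higher analogue of \cite{Saadia,Hamad,GMT} is false, and
failure of Postnikov completeness is the only obstruction
(Corollary~\ref{cor:dense}).

\subsection*{Contributions and structure of the paper}
Section~\ref{sec:nerve} introduces ultrasimplices and ultrasheaves. In
Section~\ref{sec:locales} we prove the theorem for locales, by induction on
the truncation level. Reconstruction of \emph{objects} at one level gives
reconstruction of \emph{morphisms} at the next. Applied to an auxiliary
locale of convergent ultrafilters, this produces a map from a given
ultrasheaf to a sheaf whose fibres lie one level lower. No higher coherence
has to be built by hand.

In Section~\ref{sec:dense} we show that the truncated objects of an
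$\infty$-topos are determined by its points with values in locales. For
$1$-topoi this role is played by the groupoid representations of \cite{JT,BM},
and our division of the proof into two steps follows \cite{Saadia}. Our
argument uses no groupoids: it assembles the neighbourhoods of a point into a
single locale, on which germs can be spread out. Section~\ref{sec:makkai}
completes the proof, translates it into elementary terms for $1$-topoi, and
returns to fragments of geometric logic.

\begin{notat*}
We use the axiom of choice, and form limits over large categories in a larger
universe. The frame of a locale $L$ is $\Op L$, and $L$ is \emph{Boolean} if
$\Op L$ is. Before Subsection~\ref{ssec:one}, $\Sh(L)$ denotes sheaves of
spaces. We write $L\to\X$ for a geometric morphism $\Sh(L)\to\X$, and call it
a \emph{Boolean point} when $L$ is Boolean. The subscript $\le n$ selects the
$n$-truncated objects, and $\X$ is \emph{Postnikov complete} if
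$\X\simeq\lim_n\X_{\le n}$. We say that $\X$ has \emph{enough points} if its
points jointly reflect effective epimorphisms.
\end{notat*}

\subsection{On locales and higher topoi}
We collect the standard results used below.

\begin{fact}[Locales {\cite[\S6.4.5]{HTT}}]\label{f:loc}
The functor $\Sh$ from locales to $\infty$-topoi preserves limits and is fully
faithful, also on $2$-cells. Likewise $1$-topoi embed as the $1$-localic
$\infty$-topoi. Every sheaf on a locale is the colimit of the opens mapping to
it. Inverse images along maps of locales are sheafified left Kan extensions,
so a section of $f^*Y$ is locally the pullback of a section of $Y$.
\end{fact}

\begin{fact}[Colimits {\cite[6.3.2.3, 6.1.3.9]{HTT}}]\label{f:colim}
A small colimit of $\infty$-topoi is the limit of the underlying
$\infty$-categories along the inverse images. The functor $E\mapsto\X_{/E}$
sends colimits in $\X$ to limits. So does $E\mapsto(\X_{/E})_{\le n}$, since
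being $n$-truncated is local on the target.
\end{fact}

\begin{fact}[Gluing {\cite[\S A.8]{HA}}]\label{f:glue}
Let $j\colon V\to M$ be an open sublocale with closed complement
$i\colon S\to M$. Sheaves on $M$ are triples $(Y_0,Y_1,Y_0\to i^*j_*Y_1)$, with
colimits and finite limits computed componentwise. Hence a morphism $M\to\X$
consists of $x\colon S\to\X$, $y\colon V\to\X$ and a transformation
$x^*\to i^*j_*y^*$.
\end{fact}

\begin{fact}[Barr covers {\cite[\S A.4]{SAG}}]\label{f:barr}
Every $\infty$-topos has a \emph{Boolean cover}, meaning a Boolean point $p$
such that $p^*$ reflects effective epimorphisms. By induction on diagonals, a
truncated morphism inverted by $p^*$ is then an equivalence.
\end{fact}

\begin{fact}[Proper base change {\cite[\S\S7.3.1, 7.3.2, 7.3.4]{HTT}}]
\label{f:proper}
Let $K$ be a compact Hausdorff space, $Y$ a closed sublocale of $X\times K$,
and $q\colon Y\to X$ the projection. Then $q_*$ commutes with base change
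along every map of locales $T\to X$.
\end{fact}

\begin{fact}[Homotopy dimension {\cite[\S7.2.1]{HTT}}]\label{f:dim}
An $\infty$-topos has homotopy dimension $\le d$ if each $d$-connective object
has a global section. In that case the global sections of an $m$-connective
object form an $(m-d)$-connective space. If, for a fixed $d$, all open
sublocales of $L$ have homotopy dimension $\le d$, then $\Sh(L)$ is Postnikov
complete.
\end{fact}

\section{Semantics as a nerve}\label{sec:nerve}

In this section we describe the structure carried by the Boolean points of an
$\infty$-topos, and state the main theorem.

\subsection{Ultrasimplices}

\begin{defn}[Ultrasimplices]
Let $S_0,\dots,S_n$ be Boolean locales and let
$\mu_i\colon\Op S_i\to\Op S_{i-1}$ be Boolean homomorphisms, not required to
preserve infinite joins. The \emph{ultrasimplex} $\Delta(\mu_1,\dots,\mu_n)$,
of \emph{height} $n$ and with \emph{strata} $S_i$, is the locale with frame
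\[\{(b_0,\dots,b_n)\in\textstyle\prod_i\Op S_i\mid
b_{i-1}\le\mu_i(b_i)\text{ for }1\le i\le n\}.\]
Ultrasimplices span a full subcategory $\U\subseteq\Loc$. Those with discrete
strata span $\U^{\mathrm d}\subseteq\U$.
\end{defn}

If all strata are points, this is the poset $[n]$ with its Alexandrov
topology. If $\mu$ is an ultrafilter on a set $I$, then $\Delta(\mu)$ is $I$
with one limit point adjoined for $\mu$; compare the walking arrows of
\cite{ST}.

\begin{defn}[Ultraproducts and ultra-arrows]\label{def:arrow}
Let $I,S$ be Boolean locales and $\mu\colon\Op I\to\Op S$ a Boolean
homomorphism. The \emph{ultraproduct} along $\mu$ is the gluing functor
$\int_\mu=i^*j_*\colon\Sh(I)\to\Sh(S)$ of $\Delta(\mu)$. Explicitly,
$\int_\mu Y$ is the sheafification of
\[s\longmapsto\colim_{s\le\mu(b)}Y(b).\]
An \emph{ultra-arrow along $\mu$} from $x\colon S\to\X$ to $y\colon I\to\X$ is
a natural transformation $x^*\to\int_\mu y^*$.
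\end{defn}

When $S$ is a point, $\int_\mu$ is the familiar quotient of a Boolean-valued
structure by an ultrafilter (cf.\ \cite{Mansfield}), and when $I$ is moreover
discrete it is the usual ultraproduct. By Fact~\ref{f:glue}, a morphism
$\Delta(\mu)\to\X$ is precisely a pair of Boolean points with an ultra-arrow
along $\mu$. Higher ultrasimplices record compositions and their coherences.

\begin{lem}[Basic properties]\label{lem:basic}
Let $T=\Delta(\mu_1,\dots,\mu_n)$.
\begin{enumerate}
\item Open sublocales of $T$ are ultrasimplices of height $n$.
\item Let $P$ be Boolean and let $\nu\colon\Op P\to\Op T$ be a homomorphism of
bounded lattices. The locale $T^+$ with frame
$\{(V,b)\in\Op T\times\Op P\mid V\le\nu(b)\}$ is an ultrasimplex, with strata
$S_0,\dots,S_n,P$.
\item $\Sh(T)$ is Postnikov complete.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The open $(b_0,\dots,b_n)$ has strata $b_i$ and homomorphisms
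$\mu_i(-)\wedge b_{i-1}$.

(2) Since $\nu(b)$ is complemented, $\nu(b)_{i-1}=\mu_i(\nu(b)_i)$ for all $i$.
Thus $V\le\nu(b)$ if and only if $V_n\le\nu(b)_n$, and we take
$\mu_{n+1}=\nu(-)_n$.

(3) By (1) and Fact~\ref{f:dim}, it suffices to show that $T$ has homotopy
dimension $\le n$. For $n=0$, every open cover is refined by a partition. For
$n>0$, let $i$ include $S_0$ and let $j$ include its complement $V$. If $Y$ is
$n$-connective then, by induction, $\Gamma(V,Y)$ is nonempty and $j_*j^*Y$ is
$1$-connective. Hence
\[\Gamma(T,Y)\simeq
\Gamma(S_0,i^*Y)\times_{\Gamma(S_0,i^*j_*j^*Y)}\Gamma(V,Y)\]
is a pullback of nonempty spaces over a connected one, and is nonempty.
\end{proof}

\subsection{Ultrasheaves}

\begin{defn}[Ultrasheaves]
Let $\U_{/\X}$ be the $\infty$-category of morphisms $t\colon T\to\X$ with
$T\in\U$, whose arrows are triangles commuting up to a specified equivalence.
The $\infty$-category of \emph{ultrasheaves} on $\X$ is
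\[\USh(\X)=\lim_{T\in(\U_{/\X})^{\mathrm{op}}}\Sh(T).\]
The components of an ultrasheaf $F$ are written $F(T)$ or $F(t)$.
\emph{Evaluation} is the functor $\ev\colon\X\to\USh(\X)$ given by
$(\ev E)(t)=t^*E$. Using $\U^{\mathrm d}$ instead, we obtain
$\USh^{\mathrm d}(\X)$.
\end{defn}

Colimits, finite limits and truncations of objects and morphisms are computed
componentwise in $\USh(\X)$. By Fact~\ref{f:glue}, a morphism of ultrasheaves
is invertible as soon as it is so at all Boolean points. Ultrasheaves restrict
along geometric morphisms, and the restriction of $F$ to $T\in\U_{/\X}$ is
$\ev F(T)$.

\begin{thm}[Reconstruction]\label{thm:main}
For every $\infty$-topos $\X$, evaluation induces equivalences
\[\X_{\le n}\simeq\USh(\X)_{\le n}\quad(n\ge-2),\qquad
\lim_n\X_{\le n}\simeq\USh(\X).\]
If $\X$ has enough points, the same holds for $\USh^{\mathrm d}(\X)$.
\end{thm}

\begin{rem}[Two theorems, one proof]\label{rem:discrete}
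Sections~\ref{sec:locales} and~\ref{sec:dense} are written for the first
statement. For the second, which we call the \emph{discrete case}, read
``discrete'' for ``Boolean'', ``spatial locale'' for ``locale'', and
$\U^{\mathrm d}$ for $\U$. Fact~\ref{f:barr} remains true in this reading if
$\X$ has enough points: fix a set of generators, and for each proper subobject
of a generator choose a point at which it stays proper. We will note that each
auxiliary locale is spatial in the discrete case.
\end{rem}

\section{One level at a time}\label{sec:locales}

In this section we prove, by induction on $n$, the statement
\begin{center}
$(R_n)$\quad for every locale $X$, the functor
$\ev\colon\Sh(X)_{\le n}\to\USh(X)_{\le n}$ is an equivalence.
\end{center}
The case $n=-2$ is trivial. Throughout the section, fix $n\ge-1$ and assume
$(R_{n-1})$. We will use that a map between $n$-truncated objects which has a
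retraction is $(n-1)$-truncated, being a pullback of the diagonal of that
retraction.

\subsection{From objects to morphisms}

\begin{lem}[Full faithfulness]\label{lem:ff}
Let $X$ be a locale and $D,E\in\Sh(X)$.
\begin{enumerate}
\item The functor
$(\Sh(X)_{/E})_{\le n-1}\to(\USh(X)_{/\ev E})_{\le n-1}$ is an equivalence.
\item If $E$ is $n$-truncated, then $\Map(D,E)\simeq\Map(\ev D,\ev E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be an open of $X$. By Lemma~\ref{lem:basic}(1), $T\mapsto T\times_XV$
defines a functor $\U_{/X}\to\U_{/V}$. It is a right adjoint, hence cofinal,
so that
\[\USh(X)_{/\ev V}\simeq\lim_T\Sh(T\times_XV)\simeq\USh(V).\]

(1) The target is $\lim_T(\Sh(T)_{/t^*E})_{\le n-1}$. Both sides send colimits
in $E$ to limits, so we may assume that $E$ is an open $V$. The claim is then
$(R_{n-1})$ for $V$.

(2) In the same way we may assume that $D$ is an open and, replacing $X$ by
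it, that $D=1$. Every map $1\to E$ is $(n-1)$-truncated. Hence $\Map(1,E)$ is
the full subcategory of $(\Sh(X)_{/E})_{\le n-1}$ on those $E'\to E$ with $E'$
terminal, and likewise for $\ev E$. By (1), it remains to see that a truncated
$E'$ is terminal if $\ev E'$ is. This is checked on a Boolean cover.
\end{proof}

\subsection{The locale of convergent ultrafilters}
The following is a point-free form of the convergence relation by which Barr
\cite{Barr70} describes a topological space.

\begin{constr}[Convergence]\label{con:bar}
Let $p\colon P\to X$ be a Boolean point of a locale, and let $K$ be the Stone
space of $\Op P$. Maps $L\to K$ correspond to bounded lattice homomorphisms
$\Op P\to\Op L$, and the identity of $\Op P$ gives an embedding
$\iota\colon P\to K$. Let $\overline P\subseteq X\times K$ be the closed
complement of
\[\bigvee_{V\in\Op X}V\times[\neg p^*V],\]
where $[b]$ is the clopen of $K$ determined by $b$. Thus a map
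$L\to\overline P$ is a pair $(t\colon L\to X,\ \nu\colon\Op P\to\Op L)$ such
that $t^*\le\nu p^*$. Write $q\colon\overline P\to X$ and
$r\colon\overline P\to K$ for the projections, and regard $P$ as a locale over
$\overline P$ through $(p,\id)$.

For $T\in\U_{/X}$ put $\overline P_T=T\times_X\overline P$, a closed sublocale
of $T\times K$. In the discrete case $\overline P$ and $\overline P_T$ are
spatial, because the product of a spatial locale with a compact Hausdorff
space is spatial.
\end{constr}

\begin{prop}[Mapping an ultrasheaf to a sheaf]\label{prop:theta}
Let $F\in\USh(X)_{\le n}$ and let $p\colon P\to X$ be a Boolean point. There
are an $n$-truncated sheaf $E$ on $X$ and a morphism $\theta\colon F\to\ev E$
whose component at $p$ has a retraction.
\end{prop}
\begin{proof}
Put $Z=F(p)$ and $W=r^*\iota_*Z$. This is an $n$-truncated sheaf on
$\overline P$ with $W|_P\simeq Z$. We first construct a morphism
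$\psi\colon F|_{\overline P}\to\ev W$ whose component at $P$ is the identity.

Given $(t,\nu)\colon T\to\overline P$ with $T\in\U$, form the ultrasimplex
$T^+$ of Lemma~\ref{lem:basic}(2). The homomorphisms
\[V\mapsto(t^*V,p^*V),\qquad b\mapsto(\nu(b),b)\]
define a map $T^+\to\overline P$. In this way $T\mapsto T^+$ is an endofunctor
of $\U_{/\overline P}$, with a natural closed embedding $T\to T^+$ and a
natural open embedding $j\colon P\to T^+$.

Present $\Sh(K)$ by the site $\Op P$ with its finite covers. Then $W|_{T^+}$
is the sheafification of
\[(V,b)\longmapsto\colim_{(V,b)\le(\nu(b'),b')}Z(b')\simeq Z(b),\]
where the last step holds because the condition on $b'$ says just that
$b\le b'$. So $W|_{T^+}\simeq j_*Z$, and restriction along $j$ is an
equivalence
\begin{equation}\label{eq:plus}
\Map(F(T^+),W|_{T^+})\simeq\Map(Z,Z),
\end{equation}
natural in $T$. The identity of $Z$ therefore determines a point of
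$\lim_T\Map(F(T^+),W|_{T^+})$. Restricting along $T\to T^+$ gives $\psi$. For
$T=P$, the map $P^+\to\overline P$ factors through a common retraction
$P^+\to P$ of the two embeddings. The pullback of $\id_Z$ along this
retraction corresponds to $\id_Z$ under \eqref{eq:plus}, so the component of
$\psi$ at $P$ is the identity.

Now put $E=q_*W$. For $t\colon T\to X$ in $\U_{/X}$, let
$q_T\colon\overline P_T\to T$ be the projection, and consider the maps
\[\Map(F(T),t^*E)\longrightarrow\Map(q_T^*F(T),W|_{\overline P_T})
\longrightarrow\Map(F|_{\overline P_T},\ev W|_{\overline P_T}).\]
The first pulls back along $q_T$ and composes with the counit $q^*q_*W\to W$;
it is an equivalence by Fact~\ref{f:proper}. The second applies $\ev$; it is an
equivalence by Lemma~\ref{lem:ff}(2) for the locale $\overline P_T$. Both are
natural in $T$. The restrictions of $\psi$ form a point of the limit of the
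right-hand terms. We obtain a point $\theta$ of the limit of the left-hand
terms, which is $\Map(F,\ev E)$.

Finally, take $T=P$ and pull back along the section $P\to\overline P_P$. We
find that the composite $Z\xrightarrow{\theta}p^*E\to W|_P\simeq Z$ is the
component of $\psi$ at $P$, that is, the identity.
\end{proof}

\begin{thm}[Reconstruction of locales]\label{thm:locales}
The statement $(R_n)$ holds for every $n$.
\end{thm}
\begin{proof}
We finish the inductive step. By Lemma~\ref{lem:ff}(2), only essential
surjectivity is left. Let $F\in\USh(X)_{\le n}$.

Suppose that $\theta\colon F\to\ev E$ has a retraction at a Boolean point $p$,
with $E$ an $n$-truncated sheaf. By Lemma~\ref{lem:ff}(1), the
$(n-1)$-truncation of $F$ in the slice over $\ev E$ comes from a map of sheaves
$E'\to E$. Thus $\theta$ factors as
\begin{equation}\label{eq:factor}
F\longrightarrow\ev E'\longrightarrow\ev E
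\end{equation}
with $E'$ again $n$-truncated. The first map is invertible at $p$, because
$\theta$ is already $(n-1)$-truncated there. By Proposition~\ref{prop:theta},
we therefore have for each $p$ an $n$-truncated sheaf $E_p$ and a morphism
$\varphi_p\colon F\to\ev E_p$ which is invertible at $p$.

Fix a Boolean cover $p$ of $X$. Let $x$ be any Boolean point and put
$p'=p\sqcup x$. The morphism
$(\varphi_p,\varphi_{p'})\colon F\to\ev(E_p\times E_{p'})$ has a retraction at
$p$. Factor it through $\ev E'$ as in \eqref{eq:factor}. The three maps from
$F$ to $\ev E'$, $\ev E_p$ and $\ev E_{p'}$ are invertible at $p$. So $p^*$
inverts $E'\to E_p$ and $E'\to E_{p'}$, and these are equivalences by
Fact~\ref{f:barr}. Since $\varphi_{p'}$ is invertible at $x$, so is
$\varphi_p$. As $x$ was arbitrary, $\varphi_p$ is an equivalence.
\end{proof}

\section{Locales are enough}\label{sec:dense}

In this section we show that the truncated objects of an $\infty$-topos $\X$
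are the compatible families of truncated sheaves on the locales over $\X$. Fix
a set $\G$ of objects such that every object of $\X$ is a colimit of members of
$\G$.

For a small full subcategory $\A\subseteq\Loc_{/\X}$, put
\[\X_\A=\lim_{L\in\A^{\mathrm{op}}}\Sh(L).\]
This is an $\infty$-topos with a geometric morphism $c\colon\X_\A\to\X$. Given
$E\in\X$, we write $\Gamma_\A$ for the right adjoint of
$c^*\colon\X_{/E}\to(\X_\A)_{/c^*E}$. We will enlarge $\A$ until the counit
$c^*\Gamma_\A F\to F$ is invertible on $n$-truncated objects.

\subsection{Two ways to build a locale}
The first construction is a mapping cylinder.

\begin{lem}[Homotopy colimits]\label{lem:hocolim}
Let $(L_a)_{a\in\mathcal I}$ be a diagram of locales indexed by a small
$\infty$-category, and let $\mathcal Z$ be the colimit of the $\infty$-topoi
$\Sh(L_a)$. There are a locale $H$ and a morphism $h\colon H\to\mathcal Z$ with
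the following properties.
\begin{enumerate}
\item There are a poset $Q$ with a cofinal functor to $\mathcal I$, opens
$(H_q)_{q\in Q}$ of $H$ with colimit $1$ in $\Sh(H)$, and maps
$\pi_q\colon H_q\to L_q$, natural in $q$, which induce $h$.
\item Each $\pi_q$ has a section. Hence each coprojection $L_a\to\mathcal Z$
lifts to $H$.
\item The functor $h^*$ is fully faithful.
\end{enumerate}
If all $L_a$ are spatial, so is $H$.
\end{lem}
\begin{proof}
There is a cofinal functor from a poset to $\mathcal I$ \cite[\S4.2.3]{HTT}.
Let $Q$ consist of the nonempty finite chains of that poset, ordered by
inclusion; the map sending a chain to its maximum is again cofinal. Write
$f_{rq}\colon L_r\to L_q$ for the transition maps, and put
\[\Op H=\{(V_q)\in\textstyle\prod_q\Op L_q\mid
f_{rq}^*V_q\le V_r\text{ whenever }r\subseteq q\}.\]
This is a subframe of the product, so it is spatial if the factors are. Let
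$H_q$ be the open whose $r$-th component is $1$ if $r\subseteq q$, and $0$
otherwise.

With $H_\emptyset=0$, we have $H_q\wedge H_r=H_{q\cap r}$. Adjoining
$\emptyset$ to $Q$ does not change $\colim_qH_q$, and $q\mapsto q\cap r$ is
then right adjoint to the inclusion of the subsets of $r$. Hence
$H_r\times\colim_qH_q\simeq\colim_qH_{q\cap r}\simeq H_r$. The $H_r$ cover $H$,
so the colimit is terminal and $\Sh(H)\simeq\lim_q\Sh(H_q)$.

Define $\pi_q^*V=(f_{rq}^*V)_{r\subseteq q}$. These maps are natural in $q$ and
give (1). Projection to the $q$-th component defines a section $\sigma_q$ of
$\pi_q$. Each $L_a$ maps to some $L_q$ by cofinality, which gives (2).
Finally, $\sigma_q^*\pi_q^*=\id$ and $\pi_q^*\sigma_q^*\le\id$ on opens. By
Fact~\ref{f:loc}, this yields an adjunction $\pi_q^*\dashv\sigma_q^*$ on
sheaves with invertible unit. So each $\pi_q^*$ is fully faithful, and so is
their limit $h^*$.
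\end{proof}

The second construction makes a family of locales converge to a point. To
index such a family by the neighbourhoods of the point is a familiar device in
the theory of ultracategories (cf.\ \cite{Ultra,SY}).

\begin{constr}[Converging to a Boolean point]\label{con:cone}
Let $x\colon S\to\Y$ be a Boolean point of an $\infty$-topos. The functor
$\Gamma(S,x^*-)$ is accessible and left exact, hence a small filtered colimit
of corepresentables \cite[\S A.8.1]{SAG}. So there are a directed poset $N$, an
inverse system $(E_k)_{k\in N}$ in $\Y$, and compatible sections
$e_k\in\Gamma(S,x^*E_k)$ which induce
\begin{equation}\label{eq:pro}
\colim_k\Map(E_k,Z)\simeq\Gamma(S,x^*Z).
\end{equation}
A \emph{neighbourhood} is a pair $(k,C)$ with $C$ a subobject of $E_k$. Its
\emph{extent} $s(k,C)\in\Op S$ is the preimage of $x^*C$ under $e_k$. We put
$(l,D)\le(k,C)$ if $l\ge k$ and $D$ maps into $C$. Any two neighbourhoods have
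a lower bound whose extent is the meet of their extents. For $s\in\Op S$,
evaluation at the $e_k$ gives a map
\begin{equation}\label{eq:local}
\colim_{s\le s(k,C)}\Map(C,Z)\longrightarrow\Gamma(s,x^*Z),
\end{equation}
natural in $s$ and $Z$.

This map is an equivalence. Indeed, \eqref{eq:pro} for $Z=1\sqcup1$ gives a
neighbourhood $(k_0,C_0)$ of extent $s$ with $C_0$ complemented. If
$s\le s(k,C)$ and $k\ge k_0$, then $e_k$ lies in the union of $C$ and the
preimage of $\neg C_0$. By \eqref{eq:pro}, some $E_l$ maps into that union. So
the colimit in \eqref{eq:local} can be computed over the preimages of $C_0$ in
the $E_l$. The map is then obtained from \eqref{eq:pro} for $Z\sqcup1$ by
taking the fibre over $s\in\Gamma(S,1\sqcup1)$.

Now suppose given locales $H_k\to\Y_{/E_k}$ for $k\in N$, with no
compatibility between them. Let $y\colon\coprod_kH_k\to\Y$ be the induced
morphism. For a neighbourhood $(k,C)$, let $b(k,C)$ be the open of
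$\coprod_lH_l$ which is the preimage of $C$ in $H_l$ for $l\ge k$, and is empty
in the other summands. The function
\[\phi(b)=\bigvee\{s(k,C)\mid b(k,C)\le b\}\]
preserves finite meets. Let $M$ be the locale whose opens are the pairs $(s,b)$
with $s\le\phi(b)$. It has the open sublocale $j\colon\coprod_kH_k\to M$ with
closed complement $i\colon S\to M$, and it is spatial if these two are.

There are tautological maps $b(k,C)\to y^*C$, natural in $(k,C)$, and the pair
$(s(k,C),b(k,C))$ is an open of $M$. For $s\le s(k,C)$ we thus have natural
maps
\[\Map(C,Z)\longrightarrow\Gamma(b(k,C),y^*Z)\longrightarrow
\Gamma(s,i^*j_*y^*Z).\]
By \eqref{eq:local} they define a transformation $x^*\to i^*j_*y^*$. By
Fact~\ref{f:glue} we obtain a morphism $M\to\Y$ extending $x$ and $y$.
\end{constr}

\begin{rem}[The constant family]\label{rem:constant}
The construction is functorial in the family $(H_k)$. Let $M_0$ be its value
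on the family $e_k\colon S\to\Y_{/E_k}$. In this case
$b(k,C)=s(k,C)\times N_{\ge k}$, and $s\mapsto(s,s\times N)$ defines a
projection $M_0\to S$. The transformation above is now the diagonal, so
$M_0\to\Y$ is the composite of this projection with $x$.
\end{rem}

\subsection{Spreading out germs}

\begin{prop}[Germs extend]\label{prop:spread}
Every small $\A\subseteq\Loc_{/\X}$ is contained in a small $\A^+$ with the
following property. For $E\in\G$ and $F\to c^*E$ in $\X_{\A^+}$, the counit
$c^*\Gamma_\A(F|_\A)\to F|_\A$ is an effective epimorphism at every Boolean
point belonging to $\A$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:hocolim} to the diagram $\A$ to get $h\colon H\to\X_\A$.
Consider a triple $(x,E,e)$, where $x\colon S\to\X$ is the restriction of a
Boolean point in $\A$ to a nonempty open, $E\in\G$, and $e\in\Gamma(S,x^*E)$.
Up to equivalence there is only a set of such triples. By
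Lemma~\ref{lem:hocolim}(2), the canonical morphism $S\to\X_\A$ has a lift
$w\colon S\to H$.

View $(x,e)$ as a Boolean point of $\Y=\X_{/E}$ and choose $(E_k,e_k)$ as in
Construction~\ref{con:cone}. The $\infty$-topos $\Sh(H)_{/h^*c^*E_k}$ is the
colimit of the opens of $H$ equipped with a section of $h^*c^*E_k$. A second
use of Lemma~\ref{lem:hocolim} gives a locale $H_k$ over it, and the composite
\begin{equation}\label{eq:ff}
(\X_\A)_{/c^*E_k}\longrightarrow\Sh(H)_{/h^*c^*E_k}\longrightarrow\Sh(H_k)
\end{equation}
is fully faithful. By Fact~\ref{f:loc}, the point $(w,e_k)$ factors through a
coprojection on each member of a suitable partition of $S$. It therefore lifts
to $w_k\colon S\to H_k$. The maps $w_k$ induce a map $M_0\to M$ of locales over
$\X_{/E}$. Let $\A^+$ consist of $\A$ and of all open sublocales of $H$, $S$,
$M$ and $M_0$, for all triples.

Let $F\to c^*E$ be given in $\X_{\A^+}$. By Lemma~\ref{lem:hocolim}(1), the
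equivalences $F(H)|_{H_q}\simeq F(H_q)\simeq\pi_q^*F(L_q)$ identify $F(H)$ with
$h^*(F|_\A)$. It suffices to show that any $\sigma\in\Gamma(S,F(x))$ over $e$
lifts along the counit on some nonempty open of $S$. Indeed, the same then
holds for all restrictions of $\sigma$, and a dense family of opens in a
Boolean locale is a cover.

Let $F'$ be the fibre of $F(M)$ over the section of $E$ given by
$M\to\X_{/E}$. Then $\sigma$ is a section of $i^*F'$. By Fact~\ref{f:loc} there
is a section $\tau$ of $F'$, on an open $(s,b)$ with $s\ne0$, whose restriction
to $s$ is equivalent to that of $\sigma$. By Remark~\ref{rem:constant},
$F'|_{M_0}$ is pulled back from $S$, so $\sigma$ also gives a global section of
$F'|_{M_0}$. Apply Fact~\ref{f:loc} to the sheaf of paths between this section
and $\tau|_{M_0}$. It shows that the two are equivalent on an open $(s',b')$ of
$M_0$ with $0\ne s'\le s$.

By the definition of the opens of $M$ and $M_0$, there is a neighbourhood
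$(k,C)$ such that
\[s(k,C)\ne0,\qquad b(k,C)\le b,\qquad s(k,C)\times N_{\ge k}\le b'.\]
By the second condition, $\tau$ is defined on the preimage of $C$ in $H_k$.
Since \eqref{eq:ff} is fully faithful, it comes there from a morphism
$c^*C\to F|_\A$ over $c^*E$, that is, from a morphism $C\to\Gamma_\A(F|_\A)$.
On $s(k,C)$, the image of $e_k$ under this morphism is sent by the counit to
$w_k^*\tau$. By the third condition this is $\sigma$.
\end{proof}

The sections just found are defined only on $\A$, although $F$ was needed on
$\A^+$. We close this gap by iterating. Call $\A$ \emph{$n$-adequate} if
\[c^*\colon(\X_{/E})_{\le n}\longrightarrow((\X_\A)_{/c^*E})_{\le n}\]
is an equivalence for every $E\in\X$. By Fact~\ref{f:colim}, it is enough to
check this for $E\in\G$.

\begin{lem}[The counit is monic]\label{lem:mono}
If $\A$ is $(n-1)$-adequate and $F\to c^*E$ is $n$-truncated, then
$c^*\Gamma_\A F\to F$ is a monomorphism.
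\end{lem}
\begin{proof}
Put $G=\Gamma_\A F$ and $R=c^*G\times_Fc^*G$. The map $R\to c^*(G\times_EG)$ is
a pullback of the diagonal of $F\to c^*E$, so it is $(n-1)$-truncated. By
adequacy $R\simeq c^*R'$, where $R'\to G\times_EG$ is obtained from $R$ by the
right adjoint. For $D\to G\times_EG$, a lift $c^*D\to R$ is a path between the
two maps $c^*D\to F$ over $c^*E$, or equivalently between the two maps $D\to G$
over $E$. So $R'$ is the diagonal $G$, and $c^*G\to R$ is an equivalence.
\end{proof}

\begin{thm}[Density of locales]\label{thm:dense}
For each $n$, every small full subcategory of $\Loc_{/\X}$ is contained in a
small $n$-adequate one. Consequently
\[\X_{\le n}\simeq\lim_{L\in(\Loc_{/\X})^{\mathrm{op}}}\Sh(L)_{\le n}.\]
\end{thm}
\begin{proof}
The displayed limit is the limit of the $(\X_\A)_{\le n}$ over all small $\A$,
so the second claim follows from the first. We prove the first by induction on
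$n$, the case $n=-2$ being trivial.

Let $\lambda$ be an infinite regular cardinal larger than the number of
subobjects of any member of $\G$. Choose an increasing chain
$(\A_\xi)_{\xi<\lambda}$ of small $(n-1)$-adequate subcategories such that:
\begin{itemize}
\item[--] $\A_0$ contains the given subcategory and a Boolean cover of $\X$;
\item[--] $\A_{\xi+1}$ contains $\A_\xi^+$ and a Boolean cover of each member
of $\A_\xi$.
\end{itemize}
We show that the union $\B$ is $n$-adequate.

Let $E\in\G$ and let $F\to c^*E$ be $n$-truncated in $\X_\B$. Put
$G_\xi=\Gamma_{\A_\xi}(F|_{\A_\xi})$ and $G=\Gamma_\B F$. These objects are
$n$-truncated over $E$, and $G\simeq\lim_\xi G_\xi$. By
Proposition~\ref{prop:spread} and Lemma~\ref{lem:mono}, the counit gives
\begin{equation}\label{eq:stalk}
x^*G_\xi\simeq F(x)\qquad\text{for every Boolean point }x\in\A_\xi.
\end{equation}
In particular the Boolean cover in $\A_0$ inverts all transition maps
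$G_\eta\to G_\xi$. These maps are truncated, so they are equivalences by
Fact~\ref{f:barr}. Hence $G\simeq G_\xi$ for all $\xi$.

By \eqref{eq:stalk}, the counit $c^*G\to F$ is now invertible at every Boolean
point in $\B$. It is truncated, and each member of $\B$ has a Boolean cover in
$\B$, so it is an equivalence. Finally, $c^*$ is conservative on
$(\X_{/E})_{\le n}$, since $\B$ contains a Boolean cover of $\X$. By the
triangle identity the unit is an equivalence as well.
\end{proof}

\section{From Barr to Makkai}\label{sec:makkai}

We now combine the two previous sections and draw the consequences for logic.

\subsection{What ultraproducts can see}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Computing the limit over $\U_{/\X}$ through a right Kan extension to
$\Loc_{/\X}$, we get
\[\USh(\X)_{\le n}\simeq\lim_{L\to\X}\USh(L)_{\le n}
\simeq\lim_{L\to\X}\Sh(L)_{\le n}\simeq\X_{\le n}\]
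by Theorems~\ref{thm:locales} and~\ref{thm:dense}. The inverse of this
composite is evaluation, which commutes with truncation. By
Lemma~\ref{lem:basic}(3),
\[\USh(\X)\simeq\lim_T\lim_n\Sh(T)_{\le n}\simeq\lim_n\USh(\X)_{\le n}
\simeq\lim_n\X_{\le n}.\]
The discrete case follows in the same way, by Remark~\ref{rem:discrete}.
\end{proof}

\begin{cor}[The exact scope of reconstruction]\label{cor:dense}
Let $\X$ be an $\infty$-topos.
\begin{enumerate}
\item $\X\to\USh(\X)$ is an equivalence if and only if $\X$ is Postnikov
complete.
\item $\X\to\USh^{\mathrm d}(\X)$ is an equivalence if and only if $\X$ is
Postnikov complete and has enough points.
\end{enumerate}
In these cases, geometric morphisms to any $\infty$-topos $\Y$ satisfy
\[\Topoi_\infty(\X,\Y)\simeq\lim_{T\to\X}\Topoi_\infty(\Sh(T),\Y),\]
with $T$ ranging over $\U$ and $\U^{\mathrm d}$ respectively.
\end{cor}
\begin{proof}
Both criteria follow from Theorem~\ref{thm:main}, once we note that ordinary
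points are jointly conservative on $\USh^{\mathrm d}(\X)$. The last claim holds
because colimits and finite limits of ultrasheaves are computed componentwise.
\end{proof}

Thus ultrasimplices are dense in Postnikov complete $\infty$-topoi, as
simplices are in $\infty$-categories.

\begin{rem}[Enough points are not enough]
The hypersheaves on the site of finite continuous
$(\prod_{\mathbb N}\mathbb Z/2)$-sets have a conservative point, but their
Postnikov towers do not converge \cite[\S2.1, Ex.~1.30]{MV}. So this
$\infty$-topos is not its own $\infty$-category of ultrasheaves. Postnikov
completion plays a similar role in descent for compact Hausdorff spaces
\cite{Haine}.
\end{rem}

\subsection{Dimension one}\label{ssec:one}
From now on all topoi are Grothendieck $1$-topoi and all sheaves are sheaves of
sets. We show that ultrasheaves then have a short elementary description.

A section $t\in Y(b)$ gives a section $[t]$ of $\int_\mu Y$ on $\mu(b)$. Every
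section of $\int_\mu Y$ is locally of this form, and the opens on which two
sections agree satisfy $\tv{[t]=[t']}=\mu\tv{t=t'}$. So $[t]\mapsto[[t]]$
defines a natural monomorphism $\delta\colon\int_{\mu\nu}\to\int_\mu\int_\nu$.
If $\mu$ preserves all joins, then $\int_\mu$ is the inverse image along the
corresponding map of locales.

\begin{defn}[Boolean-valued semantics]
For a topos $\E$, let $\pt(\E)$ consist of its Boolean points and their
ultra-arrows. Three ultra-arrows $\alpha\colon x\to y$, $\beta\colon y\to z$
and $\gamma\colon x\to z$, along $\mu$, $\nu$ and $\mu\nu$, form a
\emph{commutative triangle} if $(\int_\mu\beta)\circ\alpha=\delta\circ\gamma$.
An ultra-arrow along $\mu$ is \emph{cartesian} if $\mu$ preserves all joins and
the transformation is invertible.

An \emph{ultrafunctor} $\Phi\colon\pt(\E)\to\pt(\F)$ sends $S$-valued points to
$S$-valued points and ultra-arrows along $\mu$ to ultra-arrows along $\mu$. It
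is required to preserve sources, targets, identities, commutative triangles and
cartesian arrows. A \emph{transformation} $\Phi\Rightarrow\Psi$ is a family of
transformations $\Phi(x)^*\to\Psi(x)^*$ commuting with the images of all
ultra-arrows. We write $\bUlt$ for the resulting $2$-category on the objects
$\pt(\E)$, and put $\mathsf D(\E)=\bUlt(\pt(\E),\pt(\Set[\mathbb O]))$.
\end{defn}

An object $F$ of $\mathsf D(\E)$ thus assigns a sheaf $F(x)$ to each Boolean
point, and a map $F(x)\to\int_\mu F(y)$ to each ultra-arrow.

\begin{lem}[Triangles suffice]\label{lem:triangles}
For every ultrasimplex $T$, evaluation $\Sh(T)\to\mathsf D(\Sh(T))$ is an
equivalence.
\end{lem}
\begin{proof}
Let $x_i\colon S_i\to T$ be the strata, and put
$\mu_{ij}=\mu_{i+1}\cdots\mu_j$ for $i\le j$. The functor $x_i^*x_{j*}$ is
$\int_{\mu_{ij}}$ for $i\le j$, and is constant at $1$ for $i>j$. The
surjection $\coprod_iS_i\to T$ is comonadic. So a sheaf on $T$ is a family of
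sheaves $Y_i$ on $S_i$, with maps $Y_i\to\int_{\mu_{ij}}Y_j$ which are
identities for $i=j$ and form commutative triangles. Hence any
$F\in\mathsf D(\Sh(T))$ determines a sheaf $Y$ with $Y_i=F(x_i)$, and this
process is left inverse to evaluation.

A Boolean point $z\colon S\to T$ partitions $S$ into opens $s_i$ on which
$z=x_iv_i$, for maps $v_i\colon s_i\to S_i$. The cartesian arrows from
$z|_{s_i}$ to $z$ and to $x_i$ give an isomorphism $F(z)\cong z^*Y$. It is
natural in $F$ and compatible with cartesian arrows. We must show that it is
compatible with any ultra-arrow $\alpha\colon z\to z'$, say along $\mu$.

Define $s'_j$ and $v'_j$ for $z'$ as above. In a locale, an ultra-arrow is
just the inequality $z^*\le\mu z'^*$ on opens, and all triangles commute. The
opens $s_{ij}=s_i\wedge\mu(s'_j)$ with $i\le j$ partition $S$, and $\alpha$
restricts to $\alpha'\colon z|_{s_{ij}}\to z'|_{s'_j}$ along
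$\mu'=\mu(-)\wedge s_{ij}$. Apply the inequality to the largest open of $T$
with a given $j$-th component. This gives $v_i^*\mu_{ij}\le\mu'v_j'^*$ on
$s_{ij}$, and comparable Boolean homomorphisms are equal. So each of the
squares
\[\begin{array}{ccccc}
x_i&\longleftarrow&z|_{s_{ij}}&\longrightarrow&z\\
\downarrow&&\downarrow{\scriptstyle\alpha'}&&\downarrow{\scriptstyle\alpha}\\
x_j&\longleftarrow&z'|_{s'_j}&\longrightarrow&z'
\end{array}\]
consists of two commutative triangles with a common diagonal. The horizontal
arrows are cartesian and $\delta$ is monic. So, for $F$ and for $\ev Y$ alike,
the value on $x_i\to x_j$ determines the value on $\alpha'$, which determines
the value on $\alpha$ over $s_{ij}$. Therefore $F\cong\ev Y$.
\end{proof}

\begin{thm}[Conceptual completeness for geometric logic]\label{thm:one}
For all topoi $\E$ and $\F$, the functor
$\Topoi(\E,\F)\to\bUlt(\pt(\E),\pt(\F))$ is an equivalence. In particular
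$\E\simeq\mathsf D(\E)$.
\end{thm}
\begin{proof}
Consider the functors
\[\E\longrightarrow\mathsf D(\E)\longrightarrow
\lim_{T\to\E}\mathsf D(\Sh(T))\simeq\lim_{T\to\E}\Sh(T),\]
where the last step is Lemma~\ref{lem:triangles}. The composite is an
equivalence by Theorem~\ref{thm:main} for $n=0$, applied to the $1$-localic
$\infty$-topos of $\E$. The second functor is fully faithful, because Boolean
points and ultra-arrows are the ultrasimplices of height $0$ and $1$ over $\E$.
So the first functor is an equivalence.

An ultrafunctor $\pt(\E)\to\pt(\F)$ is the same as a functor
$\F\to\mathsf D(\E)$ whose value at each Boolean point preserves colimits and
finite limits. Since $\E$ has a Boolean cover, these are exactly the inverse
image functors $\F\to\E$. Transformations correspond in the same way.
\end{proof}

\begin{rem}[Virtual ultracategories]
If $\E$ has enough points, the same proof applies with discrete locales. A
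homomorphism $2^I\to2^S$ is an $S$-indexed family of ultrafilters on $I$, and a
triangle commutes when the composite of two sides is the reindexing of the
third. So the virtual ultrafunctors from the points of $\E$ to $\Set$ embed
fully faithfully in the discrete form of $\mathsf D(\E)$, and we recover the
theorem of \cite{Saadia,Hamad,GMT}.
\end{rem}

\begin{rem}[Boolean values do not replace ultraproducts]
The map from a discrete countable set onto a convergent sequence with its
limit induces a bijection on $S$-valued points for every Boolean $S$. So
homomorphisms which do not preserve all joins are indispensable in
Theorem~\ref{thm:one}.
\end{rem}

\subsection{Back to subgeometric logics}
Recall from \cite{DY,DTY} that a \emph{logic} is a class $\Hc$ of geometric
morphisms. The $2$-category $\mathsf{WRInj}(\Hc)$ consists of the topoi in
which right Kan extensions along $\Hc$ exist, and the morphisms preserving
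them. A bounded logic has a monad of syntax $\mathsf T^\Hc$ and a classifying
topos construction
$\mathsf{Cl}^\Hc\colon\mathsf{Alg}(\mathsf T^\Hc)^{\mathrm{op}}\to
\mathsf{WRInj}(\Hc)$ on small algebras. It is \emph{conceptually complete} if
$\mathsf{Cl}^\Hc$ is $2$-fully-faithful.

Put $\mathsf{bMod}(A)=\pt(\mathsf{Cl}^\Hc A)$. Its objects are the
Boolean-valued models $A\to\Sh(S)$ of the algebra $A$, and its ultra-arrows are
the homomorphisms from such models into ultraproducts. With this semantics,
\cite[Thm.~5.4.2]{DTY} needs neither its hypothesis on the form of $\Hc$ nor
its hypothesis on points.

\begin{cor}[The two notions always agree]
A bounded logic $\Hc$ is conceptually complete if and only if
\[\mathsf{bMod}\colon\mathsf{Alg}(\mathsf T^\Hc)^{\mathrm{op}}\longrightarrow
\mathsf{WRInj}(\pt(\Hc))\]
is $2$-fully-faithful, where Kan extensions are taken in $\bUlt$.
\end{cor}
\begin{proof}
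By Theorem~\ref{thm:one}, $\pt\colon\Topoi\to\bUlt$ is a biequivalence. It
therefore preserves and reflects Kan extensions, and restricts to a
biequivalence $\mathsf{WRInj}(\Hc)\simeq\mathsf{WRInj}(\pt(\Hc))$.
\end{proof}

We end with an instance having the shape of Makkai's original statement. Let
$\kappa$ be an infinite regular cardinal and let $A$ be a small
\emph{$\kappa$-pretopos}, that is, a pretopos with stable disjoint
$\kappa$-small coproducts. Let $\E$ be its topos of sheaves for the
$\kappa$-small jointly epimorphic families. For uncountable $\kappa$ this topos
may have no points.

If $\mu\colon\Op I\to\Op S$ preserves $\kappa$-small joins, then $\int_\mu$
preserves finite limits, epimorphisms and $\kappa$-small coproducts. So, for
$y\colon I\to\E$, the restriction of $\int_\mu y^*$ to $A$ is again a model. It
defines a Boolean point $y/\mu$ and, by left Kan extension from $A$, a
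\emph{\L o\'s arrow} $y/\mu\to y$ along $\mu$.

\begin{cor}[Reconstruction of $\kappa$-pretopoi]
Evaluation identifies $A$ with the full subcategory of $\mathsf D(\E)$ on the
ultrafunctors which send all \L o\'s arrows to isomorphisms.
\end{cor}
\begin{proof}
We adapt the compactness argument of \cite{Ultra} and \cite[\S3.2]{DTY}. By
Theorem~\ref{thm:one}, the subcategory in question is a full subcategory $A'$
of $\E$. It contains $A$ and is closed under finite limits.

Let $E\in A'$, and choose a Boolean cover of $\E_{/E}$, given by
$y\colon I\to\E$ and $t\in\Gamma(I,y^*E)$. The opens
$\tv{t\in\operatorname{im}f}$, for $f\colon a\to E$ with $a\in A$, generate a
$\kappa$-complete ideal of $\Op I$. Suppose that it is proper, and let $\mu$ be
the map to the completion of the quotient. Then $\mu$ preserves $\kappa$-small
joins, and $[t]$ is a global section of $\int_\mu y^*E\cong(y/\mu)^*E$. The
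maps $f$ cover $E$, so $[t]$ lies in the image of one of them on a nonempty
open. This contradicts $\mu\tv{t\in\operatorname{im}f}=0$.

Hence some $f\colon a\to E$ is an epimorphism. The same argument applies to
$a\times_Ea\in A'$, which is therefore the image in $a\times a$ of an object of
$A$. So $E$ is the quotient of an equivalence relation in $A$, and lies in $A$.
\end{proof}

\end{document}
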